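# Weak disorder in the stochastic mean-field model of distance: a short proof for bounded hopcounts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph $K_n$ independent weights distributed as $E^{-s}$, where $s>0$ and $E$ is exponential with mean 1. Bhamidi, van der Hofstad and Hooghiemstra proved that the number of edges in the optimal path between two given vertices converges to an explicit constant, and that the weight of this path has Gumbel fluctuations. For countably many exceptional $s$, two consecutive lengths compete. We give a short, self-contained proof of these results that treats all $s>0$ together. After each weight is partially revealed, the paths that can still be optimal are edge-disjoint with high probability, so their weights are conditionally independent. The proof needs one Gaussian integral, one count of overlapping paths and Chebyshev's inequality. It also shows that the minimal weights for different fixed path lengths have independent Gumbel limits.

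## 1. Introduction

Random edge weights can change the geometry of a network completely, and the complete graph is a natural place to study this effect. In the *weak disorder* regime, also called first passage percolation, a path costs the sum of its edge weights. The basic quantities are the *minimal weight* $W_n$ of a path from vertex $1$ to vertex $n$, and the *hopcount* $H_n$, which is the number of edges in the almost surely unique optimal path.

A family of such models is obtained by giving edge $e$ the weight $E_e^\beta$, where the $E_e$ are independent exponential variables with mean 1. For $\beta=1$, Janson [5] showed that $nW_n/\log n$ and $H_n/\log n$ tend to 1 in probability. For every $\beta>0$, Bhamidi and van der Hofstad [1] proved a central limit theorem for $H_n$, with centering $\beta\log n$. For $\beta<0$, Bhamidi, van der Hofstad and Hooghiemstra [2] found that $H_n$ stays bounded, and determined the limit laws of $H_n$ and $W_n$.

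*Aim of this paper:* We reprove the theorems of [2] by an elementary argument. That paper explains its results by pretending that different paths have independent weights, and then controls the actual dependence by the Stein–Chen method. We show that a suitable conditioning makes the relevant weights exactly independent.

Throughout, $s=-\beta>0$ is fixed, and
$$p=1/s,\qquad L=\log n.$$
Paths are self-avoiding, and a *$k$-path* is a path with $k$ edges. Unless stated otherwise, paths run from $1$ to $n$ and limits are taken as $n\to\infty$. We write $\xrightarrow{d}$ and $\xrightarrow{\mathbb P}$ for convergence in distribution and in probability, $a\sim b$ for $a/b\to1$, and w.h.p. for "with probability tending to 1".

## 2. Results

Let
$$g_s(x)=\frac{x^{s+1}}{(x-1)^s},\qquad x>1.$$
Since $(\log g_s)'(x)=(x-s-1)/(x(x-1))$, the set $\mathcal M$ of minimizers of $g_s$ over $\{2,3,\dots\}$ is contained in $\{\lfloor s+1\rfloor,\lceil s+1\rceil\}$. It has two elements exactly when $g_s(j)=g_s(j+1)$ for some $j\ge2$, that is, when $s$ belongs to
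$$\mathcal S=\{s_2,s_3,\dots\},\qquad s_j=\frac{\log(1+1/j)}{\log(1+1/(j^2-1))}.$$
For $s\notin\mathcal S$, write $k^*(s)$ for the unique minimizer.

For $k\ge 2$, define the increasing affine function
$$\psi_k(w)=(k-1)\left[\frac{L^{s+1}}{s\,g_s(k)}\Big(w-\frac{g_s(k)}{L^s}\Big)+\frac12\log L-\frac p2\log g_s(k)\right].\tag{2.1}$$
Let $\Xi_2,\Xi_3,\dots$ be independent, with
$$\mathbb P(\Xi_k>t)=\exp(-a_ke^t),\qquad a_k=\Big(\frac{2\pi p}{1+p}\Big)^{(k-1)/2}k^{((k-1)p-1)/2}.$$
The first two theorems are Theorems 2.1 and 2.2 of [2].

**Theorem 2.1 (Hopcount and minimal weight).** *Let $s\notin\mathcal S$ and $k=k^*(s)$. Then:*

(a) $\mathbb P(H_n=k)\to1$;

(b) $\mathbb P(\psi_k(W_n)>t)\to\exp(-a_ke^t)$ *for every $t\in\mathbb R$.*

**Theorem 2.2 (The exceptional values).** *Let $s=s_j$, so that $\mathcal M=\{j,j+1\}$ and the function $\psi=\psi_k/(k-1)$ is the same for both $k\in\mathcal M$. Then*
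$$\big(\psi(W_n),H_n\big)\xrightarrow{d}\Big(\min_{k\in\mathcal M}\frac{\Xi_k}{k-1},\ \operatorname*{arg\,min}_{k\in\mathcal M}\frac{\Xi_k}{k-1}\Big).$$
*The limiting hopcount takes each of the values $j$ and $j+1$ with positive probability.*

We deduce both from a statement in which no length plays a special role. Let $W_k(n)$ be the minimal weight of a $k$-path.

**Theorem 2.3 (Paths of fixed length).** *For every $s>0$ and every integer $K\ge2$,*
$$\big(\psi_k(W_k(n))\big)_{2\le k\le K}\xrightarrow{d}(\Xi_k)_{2\le k\le K}.$$

The idea is as follows. On a nearly optimal $k$-path, all the variables $E_e$ are close to $(1-1/k)L$. The edges with this property form a random graph that is just above the threshold for containing a $k$-path from $1$ to $n$. It contains many such paths, but is too sparse for two of them to share an edge. Given this graph, we are therefore minimizing over independent variables. Different values of $k$ use disjoint ranges of $E_e$, so they do not interact.

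The same argument handles several pairs of endpoints. It gives the following extension of the multipoint result [2, Corollary 2.3], with the normalization (2.1).

**Corollary 2.4 (Several pairs of vertices).** *Let $s>0$, and fix $m$ distinct unordered pairs of vertices. The normalized minimal weights and hopcounts for these pairs converge jointly to $m$ independent copies of the limit in Theorem 2.1 or Theorem 2.2.*

*Organization of the paper:* Section 3 compares the argument with earlier work, and Section 4 contains the proofs.

## 3. Discussion

(a) *The original proof.* To our knowledge, the only previous proof of Theorems 2.1 and 2.2 is that of [2]. It finds the lower tail of a path weight by induction on the length, and treats $s\le1$ and $s>1$ separately. For $s>1$ it applies the Stein–Chen method. This requires a second Laplace estimate, for two overlapping paths, and an inequality between exponents that is verified for $k\in\{\lfloor s+1\rfloor,\lceil s+1\rceil\}$. The case $s\in\mathcal S$ needs a further Poisson approximation, with an estimate for overlapping paths of different lengths.

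(b) *What the conditioning removes.* We use no Poisson approximation theorem and never estimate the joint weight distribution of overlapping paths. The overlap calculation takes place in an unweighted random graph and does not involve $s$. Paths of different lengths cannot overlap at all. The exponent inequality in [2] fails for small $s$ and large $k$, as noted there, whereas Theorem 2.3 holds for all $s$ and $k$. This also makes a separate lower bound for the non-optimal lengths unnecessary.

(c) *Ideas taken from earlier work.* The normalization, the comparison with independent paths, the use of Laplace's method and the bound on $H_n$ through the largest $E_e$ come from [2]. Eckhoff, Goodman, van der Hofstad and Nardi [3] emphasize that the edges of an optimal path have roughly equal weights, and give sharper counts of overlapping paths than we need. Their Gumbel limit for $n$-dependent weights follows the methods of [2].

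Revealing randomness in two rounds is a standard device for random graphs [6], and our overlap count expresses the familiar fact that a path rooted at its ends is strictly balanced; see [8]. Frieze, Pegden and Sorkin [4] use a range of thresholds in which cheap copies of a strictly balanced graph exist but do not overlap. Ma and Maillard [7] restrict second moments to a good event in sparse first passage percolation. Both papers conclude by the Stein–Chen method. Our contribution is to choose the first round of exposure so that the remaining problem, for all lengths together, concerns independent variables.

## 4. Proofs

Section 4.1 treats a single path. Section 4.2 defines the first round of exposure and shows that it leaves disjoint paths. These two steps give Theorem 2.3 in Section 4.3. The other results follow in Sections 4.4 and 4.5.

### 4.1. The lower tail of a path weight

**Lemma 4.1 (One path).** *Fix $k\ge2$ and $\varepsilon>0$. Let $E_1,\dots,E_k$ be independent exponential variables with mean 1, and let $A_u=\{\sum_{i=1}^kE_i^{-s}\le ku^{-s}\}$. As $u\to\infty$,*
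$$\mathbb P(A_u)\sim\frac1{\sqrt k}\Big(\frac{2\pi u}{s+1}\Big)^{(k-1)/2}e^{-ku}\tag{4.1}$$
*and*
$$\mathbb P\Big(\max_{i\le k}|E_i/u-1|>\varepsilon\ \Big|\ A_u\Big)\to0.\tag{4.2}$$

*Proof.* Put $d=k-1$ and write $E_i=u(1+v_i)$ for $i\le d$. Let
$$\phi(v)=k-\sum_{i=1}^d(1+v_i)^{-s},\qquad D=\{v\in(-1,\infty)^d:\phi(v)>0\}.$$
The event $A_u$ says that $v\in D$ and $E_k\ge u\phi(v)^{-p}$. Define
$$h(v)=\sum_{i=1}^d v_i+\phi(v)^{-p}-1\quad\text{for }v\in D,$$
and $h=+\infty$ outside $D$. Integrating out $E_k$ and substituting $v=y/\sqrt u$ gives
$$\mathbb P(A_u)=u^{d/2}e^{-ku}\int_{\mathbb R^d}e^{-uh(y/\sqrt u)}\,dy.\tag{4.3}$$

The function $h$ is convex, because $\phi$ is concave and $x\mapsto x^{-p}$ is convex and decreasing. Near $0$ we have $\phi(v)=1+s\sum_i v_i-\frac{s(s+1)}2|v|^2+O(|v|^3)$, and hence
$$h(v)=Q(v)+O(|v|^3),\qquad Q(v)=\frac{s+1}2\Big(|v|^2+\Big(\sum_i v_i\Big)^2\Big).$$
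Choose $r>0$ such that $h(v)\ge|v|^2/2$ for $|v|\le r$. Convexity and $h(0)=0$ then give $h(v)\ge r|v|/2$ for $|v|\ge r$. So for $u\ge1$ the integrand in (4.3) is at most $\exp(-\frac12\min(|y|^2,r|y|))$. By dominated convergence, the integral tends to
$$\int_{\mathbb R^d}e^{-Q(y)}\,dy=\frac1{\sqrt k}\Big(\frac{2\pi}{s+1}\Big)^{d/2},$$
since the form $|y|^2+(\sum_i y_i)^2$ has determinant $d+1=k$. This proves (4.1).

Intersecting $A_u$ with $\{|E_1/u-1|>\varepsilon\}$ restricts the integral in (4.3) to $|y_1|>\varepsilon\sqrt u$. The restricted integral tends to $0$ by the same domination. Symmetry in $E_1,\dots,E_k$ gives (4.2). ∎

### 4.2. Colouring the edges

Fix $K\ge2$ and put $\varepsilon=1/(2K^2)$. For $2\le k\le K$, give the edge $e$ *colour $k$* if
$$\Big|\frac{E_e}{L}-\Big(1-\frac1k\Big)\Big|\le\varepsilon.$$
The numbers $1-1/k$ are at least $1/(K(K-1))>2\varepsilon$ apart, so each edge gets at most one colour. Colours are independent across edges, and colour $k$ has probability
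$$\rho_k=n^{-1+1/k+\varepsilon}(1-n^{-2\varepsilon}).$$

Call a $k$-path a *candidate* if all its edges have colour $k$. Let $N_k$ be the number of candidates of length $k$. There are $(n-2)\cdots(n-k)\sim n^{k-1}$ paths of length $k$, so
$$\mu_k:=\mathbb E[N_k]\sim n^{k\varepsilon}\to\infty.$$

**Lemma 4.2 (Candidates are disjoint).** *W.h.p., the candidates of lengths $2,\dots,K$ are pairwise edge-disjoint. Moreover, $N_k/\mu_k\xrightarrow{\mathbb P}1$ for each $2\le k\le K$.*

*Proof.* Candidates of different lengths have different colours and cannot share an edge. Let $\Delta_k$ be the expected number of ordered pairs of distinct candidates of length $k$ that share an edge.

Fix a $k$-path $\alpha$. Let $\gamma\ne\alpha$ be a $k$-path that shares exactly $j$ edges with $\alpha$, where $1\le j\le k-1$. Choose an edge $f$ of $\gamma$ that is not in $\alpha$. For each shared edge, take its endpoint that is nearer to $f$ along $\gamma$. This gives $j$ distinct interior vertices of $\gamma$, all lying on $\alpha$. The number of such paths $\gamma$ is therefore at most $\binom{k-1}{j}(k+1)^jn^{k-1-j}$.

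The two paths together have $2k-j$ edges. Hence, for constants $C,C'$ depending only on $k$,
$$\Delta_k\le C\sum_{j=1}^{k-1}n^{2k-2-j}\rho_k^{2k-j}\le C'n^{-2}\big(n^{1/k+\varepsilon}\big)^{2k-1}=C'n^{-1/k+(2k-1)\varepsilon}.\tag{4.4}$$
This tends to $0$ because $(2k-1)\varepsilon<1/K\le1/k$. Markov's inequality gives the first claim.

Edge-disjoint paths are candidates independently of each other, so $\operatorname{Var}(N_k)\le\mu_k+\Delta_k=o(\mu_k^2)$. Chebyshev's inequality gives the second claim. ∎

### 4.3. Paths of fixed length

*Proof of Theorem 2.3.* Fix $t_2,\dots,t_K\in\mathbb R$. For $2\le k\le K$, call a $k$-path *light* if its weight is at most $z_k=\psi_k^{-1}(t_k)$. It suffices to prove that
$$\mathbb P(\text{no path is light})\to\prod_{k=2}^K\exp(-a_ke^{t_k}).\tag{4.5}$$

*Step 1: the expected number of light paths.* Write $g=g_s(k)$. By (2.1),
$$z_k=\frac g{L^s}\Big(1+\frac{sb}L\Big),\qquad b=\frac{t_k}{k-1}-\frac12\log\frac L{g^p}.$$
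For large $n$, define $u_k>0$ by $z_k=ku_k^{-s}$. Since $(k/g)^p=1-1/k$ and $b=O(\log L)$,
$$u_k=\Big(1-\frac1k\Big)L\Big(1+\frac{sb}L\Big)^{-p}=\Big(1-\frac1k\Big)(L-b)+o(1).$$
Consequently,
$$u_k\sim\frac{k^pL}{g^p},\qquad n^{k-1}e^{-ku_k}\sim e^{(k-1)b}=e^{t_k}\Big(\frac{g^p}L\Big)^{(k-1)/2}.$$
By (4.1), the expected number of light $k$-paths tends to
$$\frac1{\sqrt k}\Big(\frac{2\pi k^p}{s+1}\Big)^{(k-1)/2}e^{t_k}=a_ke^{t_k}.$$

*Step 2: light paths are candidates.* We have $u_k/L\to1-1/k<1$. So for large $n$, every edge with $|E_e/u_k-1|\le\varepsilon$ has colour $k$. By (4.2) and Step 1, the expected number of light paths that are not candidates tends to $0$. Thus, w.h.p., every light path is a candidate.

Let $q_k$ be the probability that a given $k$-path is light, conditionally on its being a candidate. Then $\mu_kq_k$ is the expected number of light candidates of length $k$, and so
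$$\mu_kq_k\to a_ke^{t_k}.\tag{4.6}$$
In particular, $q_k\to0$.

*Step 3: conditioning on the colours.* Let $\mathcal F$ be the $\sigma$-field generated by the colouring. The colour of $e$ depends only on $E_e$. Hence, given $\mathcal F$, the variables $E_e$ are still independent, each conditioned only on its own colour or lack of one. On the $\mathcal F$-measurable event that the candidates are edge-disjoint, we therefore have the identity
$$\mathbb P(\text{no candidate is light}\mid\mathcal F)=\prod_{k=2}^K(1-q_k)^{N_k}.\tag{4.7}$$
By Lemma 4.2 this event holds w.h.p. By the same lemma and (4.6), the product converges in probability to the right-hand side of (4.5). Taking expectations, by bounded convergence, and using Step 2 proves (4.5). ∎

### 4.4. The optimal path

*Proof of Theorems 2.1 and 2.2.* Fix an integer $K>\max(3^sg_s(2),\,s+2)$. Theorem 2.3 and (2.1) give
$$L^sW_k(n)\xrightarrow{\mathbb P}g_s(k),\qquad2\le k\le K.\tag{4.8}$$
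Also $L^sW_1(n)\xrightarrow{\mathbb P}\infty$, since $W_1(n)$ is the weight of a single edge.

With probability at least $1-n^2e^{-3L}=1-1/n$, every $E_e$ is at most $3L$, so every edge weighs at least $(3L)^{-s}$. On this event,
$$H_n\le(3L)^sW_n\le3^sL^sW_2(n).$$
By (4.8), $H_n\le K$ w.h.p. Comparing the finitely many limits in (4.8), we conclude that w.h.p.
$$H_n\in\mathcal M\qquad\text{and}\qquad W_n=\min_{k\in\mathcal M}W_k(n).\tag{4.9}$$

If $s\notin\mathcal S$, then $\mathcal M=\{k^*(s)\}$, and Theorem 2.1 follows from (4.9) and Theorem 2.3.

If $s\in\mathcal S$, then by (4.9), w.h.p., $\psi(W_n)$ and $H_n$ are the minimum and the minimizer of $\psi_k(W_k(n))/(k-1)$ over $k\in\mathcal M$. The two limits $\Xi_k/(k-1)$ are independent and have positive densities on $\mathbb R$. So they are almost surely different, and each is the smaller one with positive probability. Theorem 2.2 follows from Theorem 2.3 and the continuous mapping theorem. ∎

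### 4.5. Several pairs of vertices

*Proof of Corollary 2.4.* Use the same colouring, and let $N_{i,k}$ count the candidates of length $k$ that join the $i$th pair. The count leading to (4.4) uses only that $\alpha$ and $\gamma$ are distinct $k$-paths and that each has prescribed endpoints. It does not require them to have the same endpoints. Hence, w.h.p., all candidates for all $m$ pairs are edge-disjoint. Also $N_{i,k}/\mu_k\xrightarrow{\mathbb P}1$ by Lemma 4.2.

Now choose a threshold $t_{i,k}$ for each pair and each length. Steps 1 and 2 of Section 4.3 apply to each $(i,k)$, and (4.7) holds with the product taken over all $(i,k)$. Thus Theorem 2.3 holds jointly for the $m$ pairs, with independent limits. Applying Section 4.4 to each pair completes the proof. ∎
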